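\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Universality by muting one neuron]{Universality in randomly connected neural networks: a short proof by muting one neuron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of $n$ neurons with independent couplings of variance of order $1/n$ is expected to follow a self-consistent equation driven by a Gaussian process, whatever the law of the couplings. This prediction is part of a conjecture of Geman and Hwang. Touboul recently proved it for noisy networks with nonlinear interactions, on average over sub-Gaussian couplings and with rate $1/\log n$. His proof compares the network with a Gaussian one and invokes a large deviation principle for the latter. We give a short, self-contained proof that needs no Gaussian network, no large deviations and no random matrix estimate. It rests on one observation: erasing the outgoing couplings of a neuron changes the averaged law of the whole network by $O(1/n)$ in $\chi^2$-divergence. A central limit estimate and Gronwall's lemma then give the theorem, with rate $1/n$. After a truncation, the same proof applies to couplings with finite variance.
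\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Models of neural tissue, like models of spin glasses, replace unknown interactions by random ones. Their predictions are useful only if they depend little on the distribution chosen for these interactions. Physicists generally take this for granted, and expect that only two moments matter~\cite{MPV}. For neural networks, the mathematical question goes back to Geman~\cite{Geman} and to Geman and Hwang~\cite{GH}.

We consider the firing-rate network
\begin{equation}\label{eq:network}
dX^i_t=\Big(f(X^i_t)+\sum_{j=1}^nJ_{ij}S(X^j_t)\Big)dt+dW^i_t,\qquad
J_{ij}=\frac{\bar J}{n}+\frac{\sigma}{\sqrt n}\hat J_{ij},
\end{equation}
where the $\hat J_{ij}$ are independent, centered and of unit variance. This scaling is called \emph{strongly heterogeneous}. The conjectured limit is the dynamical mean-field equation of Sompolinsky, Crisanti and Sommers~\cite{SCS}, in which a single neuron receives a Gaussian input whose statistics are those of its own firing rate. Touboul~\cite[Theorem~4.1]{Touboul} proved convergence to this limit for sub-Gaussian couplings, on every time interval.

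The purpose of this paper is to give a simpler proof of that theorem. The proof also improves its rate (Theorem~\ref{thm:main}) and extends to couplings with finite variance (Proposition~\ref{prop:variance}), a case left open in~\cite[Section~4.3]{Touboul}. Section~\ref{sec:ansatz} explains the idea and fixes the setting. Section~\ref{sec:strong} reviews earlier work, states the results and lists open problems. The proofs are in the appendices.

\section{Sto\ss zahlansatz and the universal limit}\label{sec:ansatz}

\subsection{Heuristics}
If the $i$-th row of $J$ were independent of the other neurons, the central limit theorem would make the input $\sum_jJ_{ij}S(X^j_t)$ of neuron $i$ nearly Gaussian. This is the molecular chaos hypothesis. The obstacle is feedback: the $i$-th row drives $X^i$, which acts on the other neurons through the $i$-th \emph{column}.

Let us \emph{mute} neuron $i$ by setting this column to zero. The neuron still receives its input, but it influences no one, and the desired independence is exact. For fixed couplings, muting is not a small change of law, since the column has Euclidean norm of order one. After averaging over the column, it is. Indeed, the $\chi^2$-divergence caused by a random drift is governed by the scalar product of two independent copies of that drift, and two independent copies of the column are almost orthogonal. The feedback therefore never has to be estimated along trajectories.

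\subsection{Mathematical setting}\label{sec:setting}
Fix $T>0$, $\bar J\in\R$ and $\sigma\geq0$. The maps $f$ and $S$ are Lipschitz, and $S$ is bounded. The initial conditions $X^i_0$ are i.i.d.\ with an arbitrary law $\mu_0$, and $\mathbf W=(W^1,\dots,W^n)$ is a standard Brownian motion. Couplings, initial conditions and noise are independent. The laws of the $\hat J_{ij}$ may depend on $i$, $j$ and $n$. The symbols $\P$ and $\E$ refer to all the randomness, couplings included. Thus the law $\hat Q^n_\sigma$ of $\mathbf X=(X^1,\dots,X^n)$ under $\P$ is the averaged law of the network.

Let $\C=C([0,T],\R)$, let $\M_1^+(\C)$ be the set of probability measures on $\C$, and let $\hat\mu_n=\frac1n\sum_i\delta_{X^i}$. For a finite measure $\mu$ on $\C$, write $\mu(\phi)=\int\phi\,d\mu$ and
\[
m_\mu(s)=\bar J\int S(x_s)\,d\mu(x),\qquad K_\mu(r,s)=\sigma^2\int S(x_r)S(x_s)\,d\mu(x).
\]
For an input $u\in L^2([0,T])$, let $x^u$ be the solution of the one-neuron equation
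\[
dx_t=\big(f(x_t)+u_t\big)dt+dW_t,\qquad x_0\sim\mu_0 .
\]
Random inputs are always taken independent of $(x_0,W)$. For $\mu\in\M_1^+(\C)$, the kernel $K_\mu$ is positive semi-definite with finite trace, so there is a centered Gaussian element $G^\mu$ of $L^2([0,T])$ with covariance $K_\mu$. Let $\Phi(\mu)$ be the law of $x^{m_\mu+G^\mu}$. The limit equation is
\begin{equation}\label{eq:limit}
Q_\sigma=\Phi(Q_\sigma).
\end{equation}

\section{Strongly heterogeneous couplings}\label{sec:strong}

\subsection{Literature review}
For Gaussian couplings, Ben Arous and Guionnet~\cite{BAG,Guionnet} obtained the limit of Langevin spin glass dynamics from a large deviation principle. Cabana and Touboul~\cite{CT} adapted this method to~\eqref{eq:network}, and Faugeras and Tanr\'e~\cite{FT} gave a constructive study of the limit equation. Moynot and Samuelides~\cite{MS} reached non-Gaussian couplings in discrete time.

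In continuous time, universality for linear interactions is due to Dembo, Lubetzky and Zeitouni~\cite{DLZ} and to Dembo and Gheissari~\cite{DG}. For confined spins with linear interactions, Arnese and Hu~\cite{AH} proved averaged propagation of chaos at rate $n^{-1/2}$ in Wasserstein distance under sub-Gaussian tails, and quenched estimates under a transport inequality. They use filtering, Malliavin calculus and a Stein-type comparison with Gaussian couplings. A different line of work treats iterative algorithms and their continuous-time limits, through approximate message passing~\cite{CCM}, leave-$k$-out estimates~\cite{Han}, or a rigorous cavity expansion based on derivative bounds~\cite{DGPZ}.

The closest work is~\cite{Touboul}. There, the averaged densities of the given network and of the Gaussian network are compared row by row with Lindeberg's method. The errors are controlled by removing one neuron and applying Gronwall's lemma, with exponential moments of $\Vert J\Vert_{\mathrm{op}}$. This bounds the relative entropy by $Cn/\log n$. The conclusion then follows from the large deviation upper bound of~\cite{CT}, an exponential tightness estimate and the Donsker--Varadhan inequality.

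Our tools are classical. Isolating one particle is the cavity method~\cite{MPV}, and using it to bound a mean square error in terms of itself is familiar from Talagrand's work~\cite{Talagrand}. Girsanov's theorem has served in this subject since~\cite{BAG}. The two-copy formula for the second moment of a Gaussian mixture comes from detection theory~\cite{IS}. The interpolation in Lemma~\ref{lem:clt}, with its approximate integration by parts, is standard for spin glasses~\cite{CH,Talagrand}, and the derivative bounds it uses are a form of Stroock's formula~\cite{Stroock}. What we contribute is the muting estimate, Lemma~\ref{lem:mute}, and its use to compare the network directly with its limit.

\subsection{Continuous-time universality}
As in~\cite{Touboul}, assume first that there are $\theta_0,D>0$ with
\begin{equation}\label{eq:HJ}
\sup_{n,i,j}\E\, e^{\theta_0\hat J_{ij}^2}\leq D.\tag{$H_J$}
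\end{equation}

\begin{theorem}\label{thm:main}
Equation~\eqref{eq:limit} has a unique solution $Q_\sigma$. Under~\eqref{eq:HJ}, there is a constant $C$, depending only on $T,\bar J,\sigma,\Vert S\Vert_\infty,\theta_0$ and $D$, such that for every $n$ and every measurable $\phi:\C\to[-1,1]$,
\begin{equation}\label{eq:main}
\E\Big[\big(\hat\mu_n(\phi)-Q_\sigma(\phi)\big)^2\Big]\leq\frac Cn .
\end{equation}
Consequently, if $B(Q_\sigma,\epsilon)$ is an open ball for any metric of weak convergence on $\M_1^+(\C)$, there is a constant $C_\epsilon$ such that for every $n$,
\begin{equation}\label{eq:ball}
\hat Q^n_\sigma\big(\hat\mu_n\notin B(Q_\sigma,\epsilon)\big)\leq\frac{C_\epsilon}{n}.
\end{equation}
In particular, the law of $\hat\mu_n$ converges to $\delta_{Q_\sigma}$.
\end{theorem}

This contains~\cite[Theorem~4.1]{Touboul}, which gives~\eqref{eq:ball} with $\log n$ in place of $n$ when $\mu_0$ has a second moment. The order $1/n$ in~\eqref{eq:main} is optimal, as uncoupled neurons show. The proof is in Appendix~\ref{app:main}.

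The proof uses~\eqref{eq:HJ} for only one row and one column at a time. This makes the assumption easy to relax. Set
\[
\rho_n=\max_{i,j\leq n}\E\Big[\hat J_{ij}^2\,\min\big(1,|\hat J_{ij}|/\sqrt n\big)\Big].
\]

\begin{proposition}\label{prop:variance}
Without~\eqref{eq:HJ}, the bounds~\eqref{eq:main} and~\eqref{eq:ball} hold with $1/n+\rho_n$ in place of $1/n$. In particular, $\hat\mu_n\to Q_\sigma$ in probability if the $\hat J_{ij}$ are i.i.d.\ with any fixed centered law of unit variance.
\end{proposition}

The proof is in Appendix~\ref{app:variance}. It plays no role in the proof of Theorem~\ref{thm:main}.

\subsection{Open problems}
Our bounds are not summable in $n$, so they do not give almost sure convergence. They also do not describe the law of one neuron given the couplings. Both of our lemmas rely on the noise, and the method does not cover the noiseless networks of~\cite{Geman,GH}. Finally, \eqref{eq:main} shows that $\sqrt n\,(\hat\mu_n(\phi)-Q_\sigma(\phi))$ is tight. Identifying its limit would require keeping the terms of order $n^{-1/2}$ that we only bound.

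\section{Discussion}
The proof separates the two roles of a neuron's couplings. Its column is hidden by the noise of the other neurons, and its row obeys the central limit theorem. The independence of the two is essential. For symmetric couplings they coincide, and the limit acquires a memory term. When they are independent, the Gaussian case is no easier than the general one, and there is no need to treat it first.

\medskip
\noindent{\bf Acknowledgments and AI statement.} The problem and the setting are taken from~\cite{Touboul}. This paper was written by Claude, an AI model developed by Anthropic.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Rescaling $\bar J$ and $\sigma$, we assume $|S|\leq1$. We also assume $n\geq2T\sigma^2/\theta_0$, since smaller $n$ are covered by enlarging the constant in~\eqref{eq:main}. The letter $C$ denotes constants that depend only on $T,\bar J,\sigma,\theta_0,D$. We write $\Vert\cdot\Vert_{L^2}$ for the norm of $L^2(\P)$, and $\Vert\cdot\Vert_t$ for the norm of $L^2([0,t]^k)$, whatever $k$. Let $\T_t$ be the set of measurable $\phi:\C\to[-1,1]$ that depend only on the path up to time $t$.

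\medskip
\noindent\emph{Preliminary facts.} We use two textbook results.
\begin{enumerate}
\item \emph{Girsanov's theorem}~\cite[Section~3.5]{KS}. If $b$ is progressively measurable and $\int_0^T|b_t|^2dt$ is bounded, then $\exp(\int_0^Tb\cdot d\mathbf W-\frac12\int_0^T|b|^2dt)$ has mean one. Under the probability with this density, $\mathbf W-\int_0^\cdot b\,dt$ is a Brownian motion.
\item \emph{Multiple Wiener integrals}~\cite[Section~1.1]{Nualart}. For symmetric $p\in L^2([0,t]^k)$, the integral $I_k(p)$ is linear in $p$ and $\Vert I_k(p)\Vert_{L^2}=\sqrt{k!}\,\Vert p\Vert_t$. For $h\in L^2([0,t])$, we have $\exp(\int_0^th\,dW-\frac12\Vert h\Vert_t^2)=\sum_{k\geq0}I_k(h^{\otimes k})/k!$ in $L^2(\P)$.
\end{enumerate}

\medskip
Fix a neuron $i$. The \emph{muted network} $\mathbf Y=(Y^1,\dots,Y^n)$ is the solution of
\[
dY^k_t=\Big(f(Y^k_t)+\sum_{j\neq i}J_{kj}S(Y^j_t)\Big)dt+dW^k_t,\qquad Y^k_0=X^k_0,\qquad 1\leq k\leq n.
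\]
The first lemma says that it can stand in for $\mathbf X$.

\begin{lemma}\label{lem:mute}
For every bounded measurable $g:\C^n\to\R$,
\[
\big|\E g(\mathbf X)-\E g(\mathbf Y)\big|\leq Cn^{-1/2}\,\Vert g(\mathbf Y)\Vert_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $c=(J_{ki})_{k\leq n}$ be the erased column, and let $\pi$ be its law. Put
\[
A=\int_0^TS(Y^i_t)\,d\mathbf W_t\in\R^n,\qquad V=\int_0^TS(Y^i_t)^2\,dt\leq T.
\]
Conditionally on $J$, Girsanov's theorem with $b_t=S(Y^i_t)\,c$ restores the missing drift: under the new probability, $\mathbf Y$ solves~\eqref{eq:network}. By uniqueness in law,
\[
\E g(\mathbf X)=\E\big[g(\mathbf Y)\,e^{\langle c,A\rangle-V|c|^2/2}\big].
\]
We add noise to replace the random variance $V$ by $T$. Let $Z$ be a standard Gaussian vector in $\R^n$, independent of everything else, and for $a\in\R^n$ set
\[
\ell_a=\exp\Big(\big\langle a,\,A+\sqrt{T-V}\,Z\big\rangle-\tfrac12T|a|^2\Big).
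\]
Integrating out $Z$ turns $\ell_a$ into $e^{\langle a,A\rangle-V|a|^2/2}$. Hence $\E\ell_a=1$ for every $a$, and $\E g(\mathbf X)=\E[g(\mathbf Y)\ell_c]$. Since $c$ is independent of $(\mathbf Y,A,V,Z)$,
\[
\E g(\mathbf X)=\E[g(\mathbf Y)L],\qquad\text{where }L=\int\ell_a\,\pi(da)\text{ and }\E L=1.
\]
Now $\ell_a\ell_{a'}=\ell_{a+a'}\,e^{T\langle a,a'\rangle}$. So, with $c'$ an independent copy of $c$,
\[
\E L^2=\E\,e^{T\langle c,c'\rangle}=\prod_{k=1}^n\E\,e^{Tc_kc'_k}.
\]
The inequalities $e^x\leq1+x+x^2e^{|x|}$ and $|c_kc_k'|\leq(c_k^2+c_k'^2)/2$ give
\begin{equation}\label{eq:factor}
\E\,e^{Tc_kc'_k}\leq1+T(\E c_k)^2+T^2\Big(\E\big[c_k^2\,e^{Tc_k^2/2}\big]\Big)^2\leq1+\frac C{n^2}.
\end{equation}
In the last step we used $\E c_k=\bar J/n$, the bound $c_k^2\leq2(\bar J^2+\sigma^2\hat J_{ki}^2)/n$, and~\eqref{eq:HJ} with $T\sigma^2/n\leq\theta_0/2$. Therefore $\E(L-1)^2\leq(1+C/n^2)^n-1\leq C/n$, and the Cauchy--Schwarz inequality concludes.
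\end{proof}

The second lemma is a central limit theorem for one neuron with an independent input.

\begin{lemma}\label{lem:clt}
Let $U=m+\sum_j\xi_jh_j$ be a finite sum, where $m,h_j\in L^2([0,T])$ are deterministic and the $\xi_j$ are independent, centered and of unit variance. Let $K=\sum_jh_j\otimes h_j$ be its covariance. For all $\mu\in\M_1^+(\C)$, $t\leq T$ and $\phi\in\T_t$,
\[
\big|\E\phi(x^U)-\Phi(\mu)(\phi)\big|\leq\Vert m-m_\mu\Vert_t+\Vert K-K_\mu\Vert_t+2\sum_j\E|\xi_j|^3\,\Vert h_j\Vert_t^3 .
\]
If instead $U$ is any Gaussian input with mean $m$ and covariance $K$, the bound holds without the last term.
\end{lemma}

\begin{proof}
Let $F(u)=\E\phi(x^u)$ for $u\in L^2([0,t])$. Adding $h$ to the input amounts to adding the drift $h$ to $W$, so the two preliminary facts give
\[
F(u+h)=\E\Big[\phi(x^u)\,e^{\int_0^th\,dW-\frac12\Vert h\Vert_t^2}\Big]=\sum_{k\geq0}\frac1{k!}\,\E\big[\phi(x^u)I_k(h^{\otimes k})\big].
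\]
The linear form $p\mapsto\E[\phi(x^u)I_k(p)]$ has norm at most $\sqrt{k!}$. Thus $F$ is smooth, and its $k$-th derivative is a kernel $F^{(k)}(u)\in L^2([0,t]^k)$ with
\begin{equation}\label{eq:smooth}
\Vert F^{(k)}(u)\Vert_t\leq\sqrt{k!}\,.
\end{equation}

Take $G^\mu$ independent of $U$, and interpolate between the two inputs:
\[
U_\tau=\tau m+(1-\tau)m_\mu+\sqrt\tau\,(U-m)+\sqrt{1-\tau}\,G^\mu,\qquad0\leq\tau\leq1.
\]
We must bound $|\E F(U_1)-\E F(U_0)|$. For $0<\tau<1$,
\[
\frac{d}{d\tau}\E F(U_\tau)=\E\Big\langle F'(U_\tau),\ m-m_\mu+\sum_j\frac{\xi_jh_j}{2\sqrt\tau}-\frac{G^\mu}{2\sqrt{1-\tau}}\Big\rangle .
\]
Gaussian integration by parts, in an eigenbasis of $K_\mu$, gives
\[
\E\langle F'(U_\tau),G^\mu\rangle=\sqrt{1-\tau}\;\E\langle F''(U_\tau),K_\mu\rangle .
\]
For $\xi_j$ we integrate by parts approximately. If $q$ is a smooth function with $q''$ bounded, Taylor's formula at $0$ and $\E|\xi_j|\leq\E|\xi_j|^3$ give
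\begin{equation}\label{eq:ibp}
\big|\E[\xi_jq(\xi_j)]-\E q'(\xi_j)\big|\leq\tfrac32\Vert q''\Vert_\infty\,\E|\xi_j|^3 .
\end{equation}
Apply this to $q(\xi_j)=\langle F'(U_\tau),h_j\rangle$, with the other variables frozen. Here $q'(\xi_j)=\sqrt\tau\,\langle F''(U_\tau),h_j\otimes h_j\rangle$, and $|q''|\leq\sqrt6\,\tau\Vert h_j\Vert_t^3$ by~\eqref{eq:smooth}. Summing over $j$, we get
\[
\frac{d}{d\tau}\E F(U_\tau)=\E\langle F'(U_\tau),m-m_\mu\rangle+\tfrac12\,\E\langle F''(U_\tau),K-K_\mu\rangle+r_\tau,
\]
with $|r_\tau|\leq2\sum_j\E|\xi_j|^3\Vert h_j\Vert_t^3$. If $U$ is Gaussian, both integrations by parts are exact and $r_\tau=0$. It remains to use~\eqref{eq:smooth} and integrate over $\tau$.
\end{proof}

To apply Lemma~\ref{lem:clt}, note that for $r\leq s$ the functions $S_s(x):=S(x_s)$ and $S_rS_s$ belong to $\T_s$. Moreover, for finite measures $\mu,\nu$,
\begin{equation}\label{eq:kernels}
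\begin{aligned}
\Vert m_\nu-m_\mu\Vert_t^2&=\bar J^2\int_0^t\big(\nu(S_s)-\mu(S_s)\big)^2ds,\\
\Vert K_\nu-K_\mu\Vert_t^2&=2\sigma^4\int_0^t\!\!\int_0^s\big(\nu(S_rS_s)-\mu(S_rS_s)\big)^2dr\,ds .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The limit equation.} Let $d_t(\nu,\mu)=\sup_{\phi\in\T_t}|\nu(\phi)-\mu(\phi)|$. The Gaussian case of Lemma~\ref{lem:clt} and~\eqref{eq:kernels} give
\[
d_t\big(\Phi(\nu),\Phi(\mu)\big)^2\leq C\int_0^td_s(\nu,\mu)^2ds .
\]
Hence the $k$-th iterate of $\Phi$ has Lipschitz constant at most $((CT)^k/k!)^{1/2}$ for the total variation metric $d_T$, which is complete. So $\Phi$ has a unique fixed point $Q=Q_\sigma$.

\smallskip
We now prove~\eqref{eq:main} by applying Gronwall's lemma to the bounded nondecreasing function $v$ defined by
\[
v(t)=\frac1n+\sup_{\phi\in\T_t}\E\Big[\big(\hat\mu_n(\phi)-Q(\phi)\big)^2\Big].\qquad\text{Set also}\quad w(t)=\frac1n+\int_0^tv(s)\,ds .
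\]
Fix $i$, let $\mathbf Y$ be the corresponding muted network, and put $\nu=\frac1n\sum_{j\neq i}\delta_{Y^j}$ and $\Y=\sigma(Y^j:j\neq i)$. For $\phi\in\T_t$, write
\[
\psi=\phi-Q(\phi),\qquad R(\mathbf x)=\frac1n\sum_{j=1}^n\psi(x^j),\qquad R_*=\nu(\phi)-Q(\phi).
\]
Then $|\psi|,|R|\leq2$ and $R(\mathbf X)=\hat\mu_n(\phi)-Q(\phi)$. The variable $R_*$ is $\Y$-measurable, and $|R(\mathbf Y)-R_*|\leq1/n$.

\smallskip
\emph{Step 1: the other neurons.} Lemma~\ref{lem:mute} with $g=R^2$ gives
\[
\Vert R(\mathbf Y)\Vert_{L^2}^2\leq\Vert R(\mathbf X)\Vert_{L^2}^2+Cn^{-1/2}\Vert R(\mathbf Y)\Vert_{L^2}.
\]
Therefore, for every $t\leq T$ and $\phi\in\T_t$,
\begin{equation}\label{eq:others}
\Vert R(\mathbf Y)\Vert_{L^2}^2\leq Cv(t)\qquad\text{and}\qquad\Vert\nu(\phi)-Q(\phi)\Vert_{L^2}^2\leq Cv(t).
\end{equation}

\emph{Step 2: the muted neuron.} The neurons $(Y^j)_{j\neq i}$ solve a closed system that involves neither $X^i_0$, nor $W^i$, nor the $i$-th row of $J$. So, conditionally on $\Y$, the path $Y^i$ has the law of $x^U$, where
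\[
U=m_\nu+\sum_{j\neq i}\hat J_{ij}h_j,\qquad h_j=\frac\sigma{\sqrt n}S(Y^j),\qquad\sum_{j\neq i}h_j\otimes h_j=K_\nu .
\]
Since $\Phi(Q)=Q$ and $\Vert h_j\Vert_t\leq Cn^{-1/2}$, Lemma~\ref{lem:clt} yields
\[
\big|\E[\psi(Y^i)\mid\Y]\big|\leq\Vert m_\nu-m_Q\Vert_t+\Vert K_\nu-K_Q\Vert_t+Cn^{-1/2}.
\]
Square and take expectations. By~\eqref{eq:kernels}, and~\eqref{eq:others} applied to $S_s,S_rS_s\in\T_s$,
\begin{equation}\label{eq:muted}
\big\Vert\E[\psi(Y^i)\mid\Y]\big\Vert_{L^2}^2\leq Cw(t).
\end{equation}

\emph{Step 3: closing the estimate.} Apply Lemma~\ref{lem:mute} with $g(\mathbf x)=\psi(x^i)R(\mathbf x)$, then condition on $\Y$. By~\eqref{eq:others}, \eqref{eq:muted} and $1/n\leq\min(v(t),w(t))$,
\begin{align*}
\E\big[\psi(X^i)R(\mathbf X)\big]
&\leq\E\big[\psi(Y^i)R(\mathbf Y)\big]+C\sqrt{v(t)/n}\\
&\leq\E\Big[\E[\psi(Y^i)\mid\Y]\,R_*\Big]+\frac2n+C\sqrt{v(t)/n}\ \leq\ C\sqrt{v(t)w(t)} .
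\end{align*}
The average over $i$ of the left-hand side is $\E[R(\mathbf X)^2]$. Taking the supremum over $\phi\in\T_t$, we obtain $v(t)\leq C\sqrt{v(t)w(t)}$, that is,
\[
v(t)\leq\frac Cn+C\int_0^tv(s)\,ds .
\]
Gronwall's lemma gives $v(T)\leq C/n$, which is~\eqref{eq:main}.

\smallskip
Finally, by definition of the weak topology, $B(Q,\epsilon)$ contains a set of the form $\{\mu:\max_{k\leq N}|\mu(\phi_k)-Q(\phi_k)|<\delta\}$, with $\delta>0$ and continuous $\phi_1,\dots,\phi_N\in\T_T$. Chebyshev's inequality and~\eqref{eq:main} give~\eqref{eq:ball} with $C_\epsilon=CN/\delta^2$.
\end{proof}

\section{Proof of Proposition~\ref{prop:variance}}\label{app:variance}

We keep the notation of Appendix~\ref{app:main}. Now $n$ is arbitrary, and $C$ depends only on $T,\bar J,\sigma$. Assumption~\eqref{eq:HJ} was used in two places: in~\eqref{eq:factor}, and to bound third moments in Step~2.

\smallskip
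\emph{The column.} Let $\mathbf X^*$ be the network whose $i$-th column is replaced by
\[
c^*_k=\frac{\bar J}n+\frac\sigma{\sqrt n}\hat J_{ki}\mathbf 1_{\{|\hat J_{ki}|\leq\sqrt n\}} .
\]
Then $\P(\mathbf X^*\neq\mathbf X)\leq\sum_k\P(|\hat J_{ki}|>\sqrt n)\leq\rho_n$. We have $|c^*_k|\leq C$ and $\E[(c^*_k)^2]\leq C/n$. We also have $|\E c^*_k|\leq C/n$, because $\hat J_{ki}$ is centered and $\E[|\hat J_{ki}|\mathbf 1_{\{|\hat J_{ki}|>\sqrt n\}}]\leq n^{-1/2}$. So~\eqref{eq:factor} holds for $c^*$, and Lemma~\ref{lem:mute} holds for $\mathbf X^*$ with the same $\mathbf Y$. Hence
\[
\big|\E g(\mathbf X)-\E g(\mathbf Y)\big|\leq Cn^{-1/2}\Vert g(\mathbf Y)\Vert_{L^2}+2\rho_n\Vert g\Vert_\infty .
\]

\emph{The row.} In Step~2, $\xi_j=\hat J_{ij}$ and $\Vert h_j\Vert_t\leq Cn^{-1/2}$. By~\eqref{eq:smooth}, the function $q$ in the proof of Lemma~\ref{lem:clt} satisfies $|q'|\leq C\sqrt\tau/n$ and $|q''|\leq C\sqrt\tau/n^{3/2}$. Thus
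\[
|q'(x)-q'(0)|\leq\omega(x):=C\frac{\sqrt\tau}n\min\big(1,|x|/\sqrt n\big),\qquad|q(x)-q(0)-xq'(0)|\leq|x|\,\omega(x).
\]
In place of~\eqref{eq:ibp}, we get
\[
\big|\E[\xi_jq(\xi_j)]-\E q'(\xi_j)\big|\leq\E\big[(\xi_j^2+1)\,\omega(\xi_j)\big]\leq C\frac{\sqrt\tau}n\big(\rho_n+n^{-1/2}\big).
\]
The error $Cn^{-1/2}$ of Step~2 therefore becomes $C(n^{-1/2}+\rho_n)$.

\smallskip
\emph{Conclusion.} Replace $1/n$ by $1/n+\rho_n$ in the definitions of $v$ and $w$. Steps~1 and~3 each acquire an additive error $8\rho_n\leq8\min(v(t),w(t))$. Step~2 acquires, after squaring, an error $C\rho_n^2\leq Cw(t)$, since $\rho_n\leq1$. The conclusions of the three steps are unchanged, and Gronwall's lemma gives $v(T)\leq C(1/n+\rho_n)$. The bound on balls follows as before. For a fixed law of unit variance, $\rho_n\to0$ by dominated convergence.\qed

\end{document}
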